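\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{Pulsed synchronization in a three-dimensional phase space:\\ at most two pulse directions are exceptional}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how the response of a stable limit cycle in $\R^3$ to periodic $\delta$-pulses depends on their direction. For every such cycle, all directions except at most two have a finite critical amplitude, at which the pulse reaches the boundary of the basin. The number two is sharp. For a generic oscillator and almost every direction, the main synchronization tongue becomes arbitrarily wide below this amplitude, and pulses of long period create horseshoes of arbitrarily large entropy. Under explicit conditions on the basin boundary, this holds in all but at most two directions. Near an Andronov--Hopf bifurcation we obtain the dependence on direction in closed form. The results are applied to the R\"ossler system and the Dmitriev--Kislov generator.
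\end{abstract}

\section{Introduction}

A self-sustained oscillator can lock to a periodic drive. The locking regions on the amplitude--period plane are the Arnold tongues. When the drive consists of short pulses, the usual model is
\begin{equation}\label{sys}
\dot x=X(x)+Av\sum_n\delta(t-nT),\qquad |v|=1,\quad A\ge0 .
\end{equation}
For a circular cycle in the plane, the synchronization picture is well known \cite{GG,GS}. It is organized around a critical amplitude, at which the displaced cycle passes through the unstable equilibrium.

Kuznetsov, Stankevich and Turukina \cite{KST} computed charts of regimes for two systems in $\R^3$, the R\"ossler system and the Dmitriev--Kislov generator. They concluded that the picture depends on $v$. Pulses in a plane where the cycle looks circular reproduce the planar picture, and perpendicular pulses give another one. This conclusion is numerical and concerns coordinate axes in two models.

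Two lines of general theory bear on the question. The first starts from the asymptotic phase \cite{Win,Guck}. It shows that \emph{if} a strong pulse gives a phase map of degree zero, then some weaker pulse leaves the basin \cite{KS,GW}. Phase maps for a given direction can be computed by continuation \cite{LKO}, and their dependence on direction has been explored for planar systems \cite{LBKO}.

The second line concerns chaos. Wang and Young \cite{WY} proved that suitable state-dependent kicks turn any stable hyperbolic cycle into a strange attractor. Strange attractors for more explicit forcing were obtained under an assumption of strong twist or shear \cite{WY,OS}. These results do not say how many directions $v$ in (\ref{sys}) have a critical amplitude, or how many lead to chaos.

We address both questions without assuming strong shear. At most two directions lack a critical amplitude, whatever the oscillator (Theorem 1). Generically, almost every direction produces horseshoes of arbitrarily large entropy (Theorem 2). If the basin boundary is simple, all directions but at most two do so (Theorem 3). Near an Andronov--Hopf bifurcation, perpendicular pulses in general give the same phase maps as pulses in the plane, after a rescaling of amplitude (Theorem 4). We then turn to the two models of \cite{KST}.

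The idea that a delay near the basin boundary stretches the kicked cycle is not ours; see \cite{LWCY,GOP}. What is new here is the count of directions, and the proof that this stretching occurs so generally.

\section{Pulsed synchronization of an arbitrary limit cycle}

Let $X$ be a $C^\infty$ vector field on $\R^3$ with flow $\varphi_t$. Let $\Gamma$ be a stable hyperbolic cycle with frequency $\Omega$ and basin $B$. The set $N=\R^3\setminus B$ is closed and invariant. The asymptotic phase is a smooth map $\Theta:B\to\R/2\pi\mathbb Z$ with $\Theta\circ\varphi_t=\Theta+\Omega t$ \cite{Guck}. We write $\gamma(\theta)$ for the point of $\Gamma$ with phase $\theta$.

The flow carries each loop in $B$ into a tubular neighborhood of $\Gamma$, and $\oint_\gamma d\Theta=2\pi$. Hence $H_1(B)\cong\mathbb Z$, with generator $\gamma$.

The \emph{critical amplitude} is
\[
A_c(v)=\inf\{A\ge0:\ (\Gamma+Av)\cap N\ne\emptyset\}.
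\]
We call $v$ \emph{exceptional} if $A_c(v)=\infty$. Opposite vectors count as different directions.

\begin{theorem}
Every stable hyperbolic cycle in $\R^3$ has at most two exceptional directions.
\end{theorem}

Fix $R>\max|\gamma|$. For $H>R$ consider the plane $\Pi=\{x\cdot v=H\}$ and the disc $\Delta=\{x\in\Pi:|x-Hv|\le R\}$. If $v$ is exceptional, the half-cylinder $C=\Gamma+[0,\infty)v$ lies in $B$. It meets $\Pi$ along the loop
\[
c(\theta)=\gamma(\theta)+(H-\gamma(\theta)\cdot v)\,v\in\Delta ,
\]
which may intersect itself. This loop is homotopic to $\gamma$ in $C$, so it generates $H_1(B)$.

Let $n(x)$ be the winding number of $c$ about $x\in\Pi\setminus c$. We use the classical fact that a $1$-cycle in an open planar set is homologous to zero there if its winding number vanishes at every point of the complement.

\begin{proof}[Proof of Theorem 1]
Suppose that $v_1,v_2,v_3$ are distinct and exceptional, and index the above objects accordingly. Take $H$ so large that each $\Delta_i$ is at distance greater than $R$ from the rays $[0,\infty)v_j$, $j\ne i$. We construct a closed $1$-form on $B$ whose periods contradict $H_1(B)\cong\mathbb Z$.

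Extend $\gamma$ to a continuous map $g$ of the closed unit disc $\mathbb D$ into the ball $|x|<R$. Define $\Phi:\mathbb D\times\R\to\R^3$ by
\[
\Phi(\zeta,t)=g(\zeta)+tv_1\quad(t\ge0),\qquad
\Phi(\zeta,t)=g(\zeta)+|t|v_2\quad(t\le0).
\]
This map is proper and sends the boundary onto the closed set $S=C_1\cup C_2\subset B$. Its Brouwer degree $u(x)=\deg(\Phi,x)$ is therefore defined and locally constant on $\R^3\setminus S$.

The image of $\Phi$ misses $\Delta_3$, so $u=0$ near $\Delta_3$. Points of $\Delta_1$ have preimages only in $t>0$. There, after $t$ is replaced by $t+g(\zeta)\cdot v_1$, the map $\Phi$ is the product of the projection of $g$ along $v_1$ and the identity. With a suitable orientation, $u$ thus equals the winding number $n$ of $c_1$ on $\Delta_1\setminus c_1$.

Choose a smooth function $\psi$ equal to $0$ near $S$ and to $1$ near $N$, and put $U=\psi u$. Then $U$ is smooth on $\R^3$ and $dU=0$ near $N$. Consequently $dU\wedge d\Theta$ extends by zero to a smooth closed $2$-form on $\R^3$. It equals $d\eta$ for a $1$-form $\eta$ on $\R^3$, and
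\[
\Xi=U\,d\Theta-\eta
\]
is a closed $1$-form on $B$. Both $U$ and $d\eta$ vanish near the disc $\Delta_3$, so $\oint_{c_3}\Xi=0$. Since $c_3$ generates $H_1(B)$, all periods of $\Xi$ vanish.

The set $K=\{x\in N\cap\Delta_1:n(x)\ne0\}$ is compact. Choose a compact neighborhood of $K$ in $\Pi_1\setminus c_1$, with smooth boundary, so small that $\psi=1$ near it and $n\ne0$ on it. Let $G_j$ be its components and $n_j$ the value of $n$ on $G_j$. Their boundaries lie in $B$.

The $1$-cycle $c_1-\sum n_j\partial G_j$ has winding number zero about every point of $N\cap\Pi_1$, so it is homologous to zero in $B$. On $G_j$ we have $U=n_j$ and $d\eta=0$. Stokes' theorem gives
\[
0=\sum_j\oint_{\partial G_j}\Xi
=\sum_jn_j\oint_{\partial G_j}d\Theta
=\oint_{c_1}d\Theta=2\pi ,
\]
a contradiction.
\end{proof}

The bound is attained by
\begin{equation}\label{ex}
\dot w=(1+2i)w-(1+i)|w|^2w,\qquad \dot z=-z,\qquad (w,z)\in\mathbb C\times\R .
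\end{equation}
Here $N$ is the $z$ axis, and both directions along it are exceptional. Adding a second decaying variable gives a whole circle of exceptional directions, so the theorem fails in $\R^4$.

The next lemma helps to locate exceptional directions in a given model.

\begin{lemma}
(a) If $v$ is exceptional, every disc $\Delta$ contains a point of $N$ with the following property. As long as its trajectory satisfies $x\cdot v>R$, its projection along $v$ stays in the convex hull of the projection of $\Gamma$.

(b) Suppose that $|b\cdot X|>\kappa|X|$ on the discs $\Delta$ for all large $H$, with fixed $b\perp v$ and $\kappa>0$. Then $v$ is not exceptional.
\end{lemma}

\begin{proof}
(a) Since $c$ is not homologous to zero in $B$, some point of $N\cap\Pi$ has $n\ne0$. Its trajectory stays in $N$ and cannot meet $C$. The winding number about its projection therefore stays nonzero.

(b) Suppose $v$ is exceptional and take the trajectory from (a). While the assumed inequality holds, $b\cdot x$ is monotone and changes by at most $2R|b|$. The length traveled is thus at most $2R|b|/\kappa$. For large $H$ the trajectory never leaves the region of the inequality, and it converges to an equilibrium there. The strict inequality excludes such an equilibrium.
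\end{proof}

Now we consider the dynamics below the critical amplitude. The stroboscopic map of (\ref{sys}) is $P(x)=\varphi_T(x+Av)$. For long periods it is approximated near $\Gamma$ by the circle map $\theta\mapsto f_A(\theta)+\Omega T$, where
\[
f_A(\theta)=\Theta(\gamma(\theta)+Av),\qquad 0\le A<A_c(v).
\]
We lift $f_A$ to $\R$ continuously, starting from $f_0(\theta)=\theta$. The width in $\Omega T$ of the main tongue of this circle map is
\[
W(A)=\max_\theta\,(f_A(\theta)-\theta)-\min_\theta\,(f_A(\theta)-\theta).
\]
We call $v$ \emph{chaotic} if $W$ is unbounded on $[0,A_c(v))$. A standard covering argument justifies the name for the full map $P$.

\begin{lemma}
Let $k\ge2$ be an integer and $W(A)>2\pi(k+1)$. For every sufficiently large $T$, the map $P$ has a compact forward invariant set that factors onto the full shift on $k$ symbols. Its topological entropy is at least $\ln k$. It contains periodic orbits of every period, and of every rational rotation number in an interval of length $k-1$.
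\end{lemma}

\begin{proof}
Take a thin neighborhood $V\cong S^1\times[-1,1]^2$ of $\Gamma$, with first coordinate $\Theta$, such that $V+Av\subset B$. For all large $T$ we have $P(V)\subset\operatorname{int}V$. Write the lift of $P$ as $(P_1,P_2)$. The difference $P_1(\theta,y)-f_A(\theta)-\Omega T$ does not depend on $T$, and it is uniformly small if $V$ is thin.

Let $J$ be an interval of length at most $\pi$ whose ends are a maximum point and a minimum point of $f_A(\theta)-\theta$. The values of $P_1$ on the two end faces of $J\times[-1,1]^2$ are separated by an open interval of length greater than $2\pi k+\pi$. This interval contains $J+2\pi j$ for $k$ consecutive integers $j$.

For any word $j_1,\dots,j_m$ in these integers, consider the equations
\[
P_1(\theta_i,y_i)-2\pi j_i-\theta_{i+1}=0,\qquad
y_{i+1}-P_2(\theta_i,y_i)=0\qquad(i\bmod m)
\]
on $(J\times[-1,1]^2)^m$. The first expression has opposite signs on the two $\theta_i$-faces. Each component of the second has opposite signs on the corresponding $y_{i+1}$-faces. The Poincar\'e--Miranda theorem gives a solution.

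The points that stay in $J\times[-1,1]^2$ and use only these $k$ symbols form a compact set. Its itinerary map is continuous and covers all periodic sequences, so it is onto. The periodic orbit constructed above has rotation number $\frac1m\sum j_i$.
\end{proof}

To state the generic result, fix a compact solid torus $V\subset B$ around $\Gamma$, with $X$ pointing strictly inward on $\partial V$. Let $\mathcal U$ be a small $C^\infty$ neighborhood of $X$ among the fields equal to $X$ outside $V$. This is a Baire space. Each field in $\mathcal U$ has a stable hyperbolic cycle attracting $V$, with the same basin $B$.

\begin{theorem}
Suppose that solutions starting on $\partial B$ exist for all $t>0$. For a residual set of fields in $\mathcal U$, the chaotic directions form a dense $G_\delta$ set of full measure on the sphere.
\end{theorem}

Nothing else is assumed about the dynamics outside $V$, and these dynamics are not perturbed.

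\begin{proof}
Normalize the area of the sphere to $1$. For $Y\in\mathcal U$, let $\mathcal G_k(Y)$ be the set of $v$ such that $W(A)>k$ for some $A<A_c(v)$. The cycle depends continuously on $Y$, and so does its phase on compact subsets of $B$. Thus the condition $v\in\mathcal G_k(Y)$ is open in $(Y,v)$. By inner regularity of area, the set
\[
\mathcal U_k=\{Y:\ \operatorname{area}\mathcal G_k(Y)>1-1/k\}
\]
is open. For $Y\in\bigcap\mathcal U_k$, the decreasing open sets $\mathcal G_k(Y)$ all have full measure. It therefore suffices to prove that $\mathcal U_k$ is dense. Start from any field in $\mathcal U$, and call it $X$ again.

Put $\lambda_v(x)=\inf\{A\ge0:x+Av\in N\}$. Call $v$ \emph{flat} if $\lambda_v$ is a finite constant on $\Gamma$, that is, if $\Gamma+A_cv\subset\partial B$. Flat directions form a Borel set, because $\lambda_v(x)$ is lower semicontinuous in $(v,x)$.

\emph{Step 1. A small deformation makes the flat directions have arbitrarily small area.}
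Take a ball $\mathcal O\subset\operatorname{int}V$ centered on $\Gamma$ and not containing all of $\Gamma$. In suitable orthonormal coordinates at its center, $\Gamma$ is locally $(t,a(t),b(t))$ with $a,b=O(t^2)$.

Fix an integer $m$ and $\varepsilon>0$. For $j=1,\dots,m$, push $X$ forward by a diffeomorphism supported in $\mathcal O$ and equal near the center to
\[
(x_1,x_2,x_3)\mapsto(x_1,\ x_2+j\delta x_1,\ x_3+j\delta').
\]
The new fields are arbitrarily close to $X$ when $\delta,\delta'$ are small. Their basin is $B$, and their cycles $\Gamma_j$ are locally
\[
g_j(t)=(t,\ a(t)+j\delta t,\ b(t)+j\delta').
\]

Fix $\delta>0$, and let $i\ne j$ and $|v_3|\ge\varepsilon$. At $\delta'=0$, the equation $g_i(t)+Av=g_j(t')$ has the solution $t=t'=A=0$. Its Jacobian determinant there is $\pm(j-i)\delta v_3\ne0$. For small $\delta'>0$ it therefore has a small solution, uniformly in $v$. This solution has $A\ne0$, as the first and third coordinates show.

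The segment between the two points lies in $B$, so $\lambda_v(g_j(t'))=\lambda_v(g_i(t))-A$. But $\Gamma_i$ and $\Gamma_j$ have common points outside $\mathcal O$. Hence $v$ cannot be flat for both. For some $j$, the flat directions thus have area at most $\varepsilon+1/m$. Choose $\varepsilon+1/m<1/k$ and rename this field $X$.

\emph{Step 2. A small change of speed makes almost all other directions chaotic.}
Let $0\le\rho\le1$ be smooth, supported in $V$, and equal to $1$ near $\Gamma$. For small $s$, the field $X_s=(1+s\rho)X$ has the same trajectories as $X$, and its cycle has frequency $(1+s)\Omega$. Its phase is
\[
\Theta_s=\Theta-s\Omega\tau_s,\qquad
\tau_s(x)=\int_0^\infty\frac{1-\rho}{1+s\rho}(\varphi_tx)\,dt .
\]
Indeed, $\Theta_s=\Theta$ on $\Gamma$, and the derivative of $\Theta_s$ along $X_s$ is $(1+s\rho)\Omega+s\Omega(1-\rho)=(1+s)\Omega$.

The function $\tau_s$ differs by a bounded amount from the time $\tau$ needed to enter $V$. By the assumption on $\partial B$ and continuous dependence on initial data, $\tau(x)\to\infty$ when $x$ tends to a point of $\partial B$.

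Let $v$ be neither exceptional nor flat. Then $\Gamma+A_cv$ contains a point of $\partial B$ and a point of $B$. The oscillation of $\tau$ on $\Gamma+Av$ therefore tends to infinity as $A\uparrow A_c$. Since
\[
\Theta_s-\Theta_{s'}=(s'-s)\Omega\tau+O(1),
\]
the width $W$ can be bounded for at most one value of $s$.

So the sets of such $v$ that are not chaotic for $X_s$ are disjoint for different $s$. All but countably many of them have area zero. The exceptional directions have area zero by Theorem 1. Hence $X_s\in\mathcal U_k$ for arbitrarily small $s$.
\end{proof}

When the basin boundary is simple, no perturbation is needed and every direction can be treated. We consider three kinds of hyperbolic saddles and assign a frequency $\nu$ to each:
\begin{itemize}
\item an equilibrium with one unstable eigenvalue, with $\nu=0$;
\item a saddle-focus with two unstable eigenvalues, with imaginary parts $\pm\nu\ne0$;
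\item a saddle cycle of period $T_1$, with $\nu=\pi/T_1$.
\end{itemize}

\begin{theorem}
Let $X$ be real analytic, and assume that

(i) every trajectory on $\partial B$ tends to a saddle of one of these kinds, and the stable and unstable manifolds of these saddles meet transversally;

(ii) $\Omega\notin\nu\mathbb Z$ for each of these saddles;

(iii) no translate of $\Gamma$ is contained in $\partial B$.

\noindent Then every non-exceptional direction is chaotic. In particular, all directions but at most two are chaotic.
\end{theorem}

\begin{proof}
Let $A_c<\infty$. By (iii), some point $\gamma(\theta_1)+A_cv$ lies in $B$, so $f_A(\theta_1)$ stays bounded. Choose $\theta_0$ so that the path $\sigma(A)=\gamma(\theta_0)+Av$ reaches $\partial B$ at $A=A_c$. It suffices to show that the lifted phase is unbounded along $\sigma$.

The point $\sigma(A_c)$ tends to a saddle $\Lambda$. Applying the flow for a fixed time changes the phase by a constant, so we may assume that the end of $\sigma$ is close to $\Lambda$.

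Take an unstable coordinate $w$ and a stable coordinate $\zeta$, so that the local stable and unstable manifolds are $w=0$ and $\zeta=0$. For a cycle, use Floquet coordinates of period $2T_1$, with angle $\alpha$ along the cycle. For a saddle-focus, take $w$ complex and real analytic in $x$, and put $\alpha=\arg w$. For the first kind put $\alpha=0$. The coordinates can be chosen so that, in a small box $|w|,|\zeta|\le\delta$, the norm $|w|$ grows exponentially, $|\zeta|$ decays exponentially, and
\[
\dot\alpha=\nu+O(|w|+|\zeta|).
\]

The trajectory of $\sigma(A)$ reaches $|w|=\delta$ at a time $t(A)$ and a point $e(A)$, both continuous in $A$. As $A\uparrow A_c$, we have $t(A)\to\infty$, and $e(A)$ approaches a component $E$ of $\{|w|=\delta,\ \zeta=0\}$. This component is a point if $\nu=0$ and a circle otherwise.

The initial angle $\alpha(\sigma(A))$ has a limit. For a saddle-focus this holds because $w(\sigma(A))$ is analytic at $A_c$ and not identically zero. The integral of $|w|+|\zeta|$ during the passage is bounded. Hence
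\begin{equation}\label{angle}
\alpha(e(A))=\nu t(A)+O(1).
\end{equation}
In particular $e(A)$ accumulates on all of $E$, so $E\subset\overline B$.

Suppose that a point of $E$ lies on $\partial B$. By (i), it lies on the stable manifold of a saddle, and this manifold is transverse to $W^u(\Lambda)$. If $E$ is a point, this is impossible, because both manifolds contain the flow direction.

If $E$ is a circle, the stable manifold must be two-dimensional. It then cuts the surface $|w|=\delta$ along an arc in $N$ that crosses $E$ transversally. By (\ref{angle}), the path $e(A)$ winds around $E$ infinitely often while approaching it, so it meets this arc. This contradicts $e(A)\in B$. Thus $E\subset B$ in all cases.

Let $d$ be the degree of $\Theta$ on $E$, with $d=0$ if $E$ is a point. Near $E$, the lifted phase equals $d\cdot\alpha+O(1)$. Therefore
\begin{equation}\label{div}
\Theta(\sigma(A))=\Theta(e(A))-\Omega t(A)=(d\nu-\Omega)\,t(A)+O(1),
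\end{equation}
which is unbounded by (ii).
\end{proof}

System (\ref{ex}) satisfies (i)--(iii), with $\Omega=1$ and $\nu=2$. For both directions along the $z$ axis, $f_A$ is the identity at every amplitude. So the number two is sharp in Theorem 3 as well.

\section{Pulsed synchronization near the Andronov--Hopf bifurcation}

Let an analytic family $X_\mu$ have an equilibrium at the origin with eigenvalues $\mu\pm i\omega_\mu$ and $-\lambda_\mu$, where $\omega_\mu,\lambda_\mu>0$. Assume that the first Lyapunov coefficient at $\mu=0$ is negative. We omit the index $\mu$ at $\mu=0$.

The reduction theorem \cite[Ch.~5]{SSTC} gives local coordinates, of any prescribed finite smoothness in $(x,\mu)$, in which the center variables decouple from the contracting one. After passing to normal form, we obtain a complex function $w=h(x,\mu)$ satisfying
\begin{equation}\label{nf}
\dot w=(\mu+i\omega_\mu)w-(1+i\beta_\mu)|w|^2w+O(|w|^4)
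\end{equation}
in a forward invariant box whose size does not depend on $\mu$. For small $\mu>0$, the part of $N$ in this box is the local stable manifold $w=0$. We have
\begin{equation}\label{h}
h(x,\mu)=\ell(x)+h_2(x)+O(|x|^3+\mu|x|),
\end{equation}
where $h_2$ is quadratic and $\ell$ is a left eigenvector for $i\omega$.

Let $e$ be a unit eigenvector for $-\lambda$. The real kernel of $\ell$ is $\R e$. Let $X^{(2)}$ be the quadratic part of $X_0$. Comparing the quadratic terms of (\ref{nf}) along $\R e$ gives
\begin{equation}\label{c}
h_2(e)=\frac{\ell(X^{(2)}(e))}{2\lambda+i\omega}.
\end{equation}
Finally, let
\[
F_\rho(\theta)=\arg(e^{i\theta}+\rho)-\beta\ln|e^{i\theta}+\rho| .
\]
This is the phase map of the planar oscillator with a circular cycle, for pulses of relative amplitude $\rho$. The case $\beta=0$ is that of \cite{GG}.

\begin{theorem}
Let $\mu\downarrow0$ and $a\to0$ in such a way that $h(a,\mu)/\sqrt\mu\to\rho e^{i\phi}$, with $\rho\ge0$ and $\rho\ne1$. Then $\Gamma+a\subset B$ eventually and, with a suitable origin of phase,
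\[
\Theta(\gamma(\theta+\phi)+a)-\phi\ \longrightarrow\ F_\rho(\theta)\quad\text{in }C^1 .
\]
Moreover:

(a) For $a=Av$ with fixed $v\ne\pm e$, we have $\rho=\lim A|\ell(v)|/\sqrt\mu$ and $A_c(v)\sim\sqrt\mu/|\ell(v)|$.

(b) For $a=s\mu^{1/4}(e+\mu^{1/4}b)$ with fixed $s\ge0$ and $b\in\R^3$, we have $\rho=|s\ell(b)+s^2h_2(e)|$.

(c) If $h_2(e)\ne0$ and $\beta\ne0$, then for all small $\mu>0$ every direction is chaotic, and $A_c(v)=O(\mu^{1/4})$ uniformly in $v$.
\end{theorem}

\begin{proof}
Put $r=|w|/\sqrt\mu$ and $\psi=\arg w-\beta_\mu\ln r$. For $r$ in a compact interval of $(0,\infty)$, equation (\ref{nf}) gives
\[
\dot r=\mu r(1-r^2)+O(\mu^{3/2}),\qquad
\dot\psi=\omega_\mu-\mu\beta_\mu+O(\mu^{3/2}),
\]
with errors in $C^2$. In particular $\Omega=\omega_\mu-\mu\beta_\mu+O(\mu^{3/2})$.

The constant term in $\dot\psi$ does not enter the variational equations. The time-$1/\mu$ map is therefore $O(\sqrt\mu)$-close in $C^2$ to $(r,\psi)\mapsto(g(r),\psi+\text{const})$, where $g$ is the time-one map of $r'=r(1-r^2)$. These limiting maps form a compact family. Each has the normally attracting circle $r=1$, with stable leaves $\psi=\text{const}$.

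Such a circle and its stable leaves depend continuously on the map in the $C^1$ topology \cite{HPS}. The leaves are the level curves of $\Theta$, so $\partial_r\Theta=o(1)\,\partial_\psi\Theta$. The identity $\dot r\,\partial_r\Theta+\dot\psi\,\partial_\psi\Theta=\Omega$ then gives $\partial_\psi\Theta\to1$. Thus $\Theta-\psi\to0$ in $C^1$, after the origin of phase is fixed.

The function $h(x+a,\mu)-h(x,\mu)-h(a,\mu)$ vanishes at $x=0$, and its $x$-derivative is $O(|a|)$. Since $\gamma$ and $\gamma'$ are $O(\sqrt\mu)$, we get
\begin{equation}\label{add}
h(\gamma(\theta)+a,\mu)=h(a,\mu)+\sqrt\mu\,\bigl(e^{i\theta}+o(1)\bigr)
\end{equation}
in $C^1$, as $(a,\mu)\to0$. This proves the main assertion. The formulas for $\rho$ follow from (\ref{h}).

By (\ref{add}), the loop $h(\Gamma+a,\mu)$ avoids zero and winds once around it when $|h(a,\mu)|\le(1-\varepsilon)\sqrt\mu$. Its winding number is zero when $|h(a,\mu)|\ge(1+\varepsilon)\sqrt\mu$. Here $\varepsilon>0$ is fixed and $(a,\mu)$ is small. In between, the loop must pass through zero. This gives the asymptotics of $A_c$ in (a).

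For (c), the number $\kappa=\min_{|v|=1}(|\ell(v)|+|h_2(v)|)$ is positive. The polynomial $p(A)=A\ell(v)+A^2h_2(v)$ satisfies
\[
4p(A)-p(2A)=2A\ell(v),\qquad p(2A)-2p(A)=2A^2h_2(v).
\]
Hence $\max(|p(A)|,|p(2A)|)\ge\kappa A^2/4$ for $A\le1$. Take $A^2=8\sqrt\mu/\kappa$. By (\ref{h}), $|h|\ge(2-o(1))\sqrt\mu$ at $Av$ or at $2Av$. Therefore $A_c(v)\le2A$ for every $v$.

The curve $\Gamma+A_cv$ thus lies in the box and meets the stable manifold of the origin. By (\ref{add}), it also has points in $B$. The origin is a saddle-focus whose circle $E$ lies in $B$, with $d=1$ and $\nu=\omega_\mu$. The derivation of (\ref{div}) needs nothing more. Since $\omega_\mu-\Omega=\beta\mu+o(\mu)\ne0$, the direction $v$ is chaotic.
\end{proof}

In this limit, the distinguished direction is the stable eigenvector, which need not be perpendicular to the cycle. Near it, the planar family of phase maps can be traversed non-monotonically. If $h_2(e)\ne0$, choose $b$ in (b) with $\ell(b)=-s_0h_2(e)$ and $s_0>0$. Then $\rho=|h_2(e)|\,s|s-s_0|$ rises, returns to zero and rises again. The limiting tongues thus have a second vertex at a nonzero amplitude.

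For the applications we need a formula for $\beta$. Both models reduce to a scalar equation
\[
\chi(d/dt)\,\xi=(\text{quadratic terms})+f_3\xi^3 .
\]
Let $K(s,s')e^{(s+s')t}$ be the cross term that the quadratic terms produce from $\xi=e^{st}+e^{s't}$. Substitute $\xi=w+\bar w+\cdots$ and $\dot w=i\omega w+c_1|w|^2w+\cdots$. At second order, the coefficients of $|w|^2$ and $w^2$ in $\xi$ are $K(i\omega,-i\omega)/\chi(0)$ and $K(i\omega,i\omega)/(2\chi(2i\omega))$. The resonant cubic term then gives the usual formula
\begin{equation}\label{c1}
c_1\chi'(i\omega)=3f_3+\frac{K(i\omega,0)K(i\omega,-i\omega)}{\chi(0)}
+\frac{K(-i\omega,2i\omega)K(i\omega,i\omega)}{2\chi(2i\omega)} .
\end{equation}
The bifurcation is supercritical if $\operatorname{Re}c_1<0$, and then $\beta=\operatorname{Im}c_1/\operatorname{Re}c_1$.

\section{Pulsed synchronization in the R\"ossler system}

Consider
\begin{equation}\label{ros}
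\dot x=-y-z,\qquad \dot y=x+py,\qquad \dot z=q+(x-r)z .
\end{equation}
Its cycle lies mostly in the $(x,y)$ plane, so (\ref{ex}) might suggest that the $z$ direction is exceptional. It is not. The following result includes both parameter sets of \cite{KST}.

\begin{proposition}
If $0<p<2$ and $q,r>0$, no stable hyperbolic cycle of (\ref{ros}) has an exceptional direction.
\end{proposition}

\begin{proof}
Write $v=(v_1,v_2,v_3)$. On the discs of Lemma 1, $(x,y,z)=Hv+O(1)$.

If $v_1v_3\ne0$, then $X=(0,0,H^2v_1v_3)+O(H)$. Lemma 1(b) applies with any $b\perp v$ such that $b_3\ne0$.

If $v_1v_3=0$, then $|X|=O(H)$. For $v_3=0$, take $b=(-v_2,v_1,0)$. Then $b\cdot X=H(v_1^2+pv_1v_2+v_2^2)+O(1)$, and the quadratic form is positive. For $v_1=0$, take $b=(1,0,0)$. Then $b\cdot X=-H(v_2+v_3)+O(1)$. Lemma 1(b) thus leaves only two directions.

\emph{The direction $(0,-1,1)/\sqrt2$.} Put $Y=-y$. For $Y,z>0$ define
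\[
\mathcal E=\tfrac12(x-r)^2+z-Y-Y\ln(z/Y)\ \ge\ \tfrac12(x-r)^2 .
\]
Differentiation gives
\[
\dot Y=pY-x,\qquad \dot{\mathcal E}=q(1-Y/z)-\dot Y\ln(z/Y).
\]
Consider the region $Y\ge Y_0$, $z>0$, $\mathcal E\le2Y\ln Y$, with $Y_0$ large. There $|x-r|\le2\sqrt{Y\ln Y}$, so $\dot Y\ge pY/2>q$. Also $-\ln(z/Y)\le1+\mathcal E/Y$. Hence
\[
\frac d{dt}\frac{\mathcal E}{Y}<\frac{q+\dot Y}{Y}<\frac d{dt}(2\ln Y).
\]
The region is forward invariant and $Y$ grows at least exponentially in it, so it lies in $N$. After a large pulse, a point of $\Gamma$ has large $Y$, $z-Y=O(1)$ and $\mathcal E=O(1)$. It therefore lies in this region.

\emph{The direction $(0,1,-1)/\sqrt2$.} Put $u=-y-z=\dot x$ and $k=p+q+r$. The pulse does not change $x$ or $u$, and
\begin{equation}\label{u}
\dot u=(x-r-p)(y-1)+(x-r)u-k .
\end{equation}

First suppose that $x\le r+p$ on $\Gamma$. If $v$ were exceptional, the trajectory of Lemma 1(a) would have bounded $x$ and $u$, with $x\le r+p$. For large $H$, the variable $y$ is large and increasing along it, so these bounds hold for all $t>0$. But (\ref{u}) gives
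\[
\frac d{dt}\Bigl[u-\tfrac12(x-r)^2\Bigr]\le-k,
\]
which contradicts boundedness.

Otherwise, some point of $\Gamma$ has $x=r+p+2\delta$ with $\delta>0$. By (\ref{u}), the region
\[
x\ge r+p+\delta,\qquad u\ge0,\qquad y\ge2+k/\delta
\]
is forward invariant. It lies in $N$, since $\dot y\ge py$ there. After a large pulse, the chosen point either lies in this region or has $u<0$. In the latter case, $\dot u\ge\delta y-O(1)$ as long as $u<0$ and $x\ge r+p+\delta$. So $u$ reaches zero in time $O(1/A)$, while $x$ changes by $O(1/A)$. The trajectory then enters the region.
\end{proof}

Now we apply Theorem 4. The inner equilibrium is $(pz_*,-z_*,z_*)$, where $z_*$ is the smaller root of $pz^2-rz+q=0$. With $m=r-pz_*$ and $\xi=y+z_*$, system (\ref{ros}) becomes
\[
\chi(d/dt)\xi=(\dot\xi-p\xi)(\ddot\xi-p\dot\xi+\xi),\qquad
\chi(s)=(s+m)(s^2-ps+1)+z_*(s-p).
\]
Thus $f_3=0$ and $K(s,s')=(s-p)(s'-p)(s+s')+s+s'-2p$. The Andronov--Hopf condition is $q=p(1+m^2-pm)$, and then $\lambda=m-p$ and $\omega^2=1-pm+z_*$.

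Take $p=0.2$ and $r=1.5$, as in \cite{KST}. The condition reduces to $26m^2-37.7m+1=0$. This gives $m\approx1.4230$, $\omega^2\approx1.1006$ and $q=q_H\approx0.548$. The crossing is transversal, because $m$ decreases as $q$ increases. Formula (\ref{c1}) gives
\[
c_1\approx\frac{-0.0466-0.3576i}{-2.2011+2.5660i}\approx-0.071+0.079i .
\]
So the bifurcation is supercritical and $\beta\ne0$. The eigenvectors are
\[
\ell\propto\Bigl(1,\ \frac1{p-i\omega},\ \frac{-1}{m+i\omega}\Bigr),\qquad
e\propto(-\lambda-p,\ 1,\ -\lambda^2-p\lambda-1).
\]
Since $X^{(2)}=(0,0,xz)$, formula (\ref{c}) gives $h_2(e)\ne0$.

Hence, for $q$ slightly below $q_H$, every pulse direction is chaotic. As $q\uparrow q_H$, pulses along $z$ and along $x$ give the same limiting phase maps. Those along $z$ need an amplitude larger by the factor $\sqrt{m^2+\omega^2}\approx1.77$.

\section{Pulsed synchronization in the Dmitriev--Kislov generator}

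The second model is
\begin{equation}\label{dk}
D\dot x=-x+Mze^{-z^2},\qquad \dot y=x-z,\qquad \dot z=y-z/Q .
\end{equation}
Its vector field is globally Lipschitz, so Theorem 2 applies to each of its stable hyperbolic cycles.

\begin{proposition}
If $D>0$ and $Q>1/2$, any exceptional direction of a stable hyperbolic cycle of (\ref{dk}) is parallel to
\[
\Bigl(1-\frac1{DQ}+\frac1{D^2},\ \ \frac1Q-\frac1D,\ \ 1\Bigr).
\]
\end{proposition}

\begin{proof}
The field is the sum of a linear map $L$, obtained by setting $M=0$, and a bounded term. If $v$ is not an eigenvector of $L$, choose $b\perp v$ with $b\cdot Lv\ne0$ and apply Lemma 1(b). The eigenvalues of $L$ are $-1/D$ and the nonreal roots of $s^2+s/Q+1$. The displayed vector is the eigenvector for $-1/D$.
\end{proof}

For the values $D=6$, $Q=10$ of \cite{KST}, this vector is proportional to $(91,-6,90)$. All coordinate directions therefore have finite critical amplitudes, for every $M$.

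For $M>1$, consider the equilibrium with $z_*=\sqrt{\ln M}$, and put $\xi=z-z_*$. Then
\[
\chi(s)=Ds^3+(1+D/Q)s^2+(D+1/Q)s+2z_*^2,
\]
\[
K\equiv2z_*(2z_*^2-3),\qquad f_3=-1+4z_*^2-\tfrac43z_*^4 .
\]
For $D=6$ and $Q=10$, the eigenvalues cross the imaginary axis transversally at $\ln M=61/75$, with $\lambda=4/15$ and $\omega^2=61/60$. Formula (\ref{c1}) gives
\[
c_1\approx\frac{7.875+0.082i}{-12.2+3.227i}\approx-0.60-0.17i .
\]
Again the bifurcation is supercritical and $\beta\ne0$.

Here $\ell\propto\bigl(1,\ D^{-1}+i\omega,\ i\omega(D^{-1}+i\omega)\bigr)$. The $z$ component of $e$ is nonzero, since otherwise the last two equations of (\ref{dk}) would force $e=0$. The quadratic part is $(Kz^2/(2D),0,0)$ with $K\ne0$, so $h_2(e)\ne0$.

Hence, for $M$ slightly above $e^{61/75}$, every pulse direction is chaotic. The three coordinate axes give the same limiting phase maps, with $\rho/A$ in the ratio $1:1.02:1.03$.

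\section{Conclusion}

A critical amplitude is the central feature of the planar picture of pulsed synchronization. In three dimensions it exists for every stable hyperbolic cycle and for all pulse directions but at most two. The R\"ossler system has no exceptional direction, and in the Dmitriev--Kislov generator they are confined to one explicit line.

For a generic oscillator, almost every direction gives overlapping tongues and horseshoes of arbitrarily large entropy below the critical amplitude. Under the conditions of Theorem 3, all directions but at most two do so. For both models, every direction does so near the Andronov--Hopf points considered above.

The statements about chaos concern sufficiently long pulse periods. The horseshoes need not be attracting, so this is a weaker form of chaos than the strange attractors obtained for suitable kicks or strong shear in \cite{WY,OS}. At the particular parameter values of \cite{KST}, we have proved that the critical amplitudes are finite in the directions studied there, but we have not verified the hypotheses of Theorem 3.

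\begin{thebibliography}{99}
\bibitem{GG} M.R. Guevara, L. Glass, Phase locking, period doubling bifurcations and chaos in a mathematical model of a periodically driven oscillator, J. Math. Biol. 14 (1982) 1--23.
\bibitem{GS} L. Glass, J. Sun, Periodic forcing of a limit-cycle oscillator: fixed points, Arnold tongues, and the global organization of bifurcations, Phys. Rev. E 50 (1994) 5077--5084.
\bibitem{KST} A.P. Kuznetsov, N.V. Stankevich, L.V. Turukina, Features of pulsed synchronization of a systems with a tree-dimensional phase space, arXiv:nlin/0612015.
\bibitem{Win} A.T. Winfree, \emph{The Geometry of Biological Time}, Springer, 1980.
\bibitem{Guck} J. Guckenheimer, Isochrons and phaseless sets, J. Math. Biol. 1 (1975) 259--273.
\bibitem{KS} M. Kawato, R. Suzuki, Biological oscillators can be stopped: topological study of a phase response curve, Biol. Cybern. 30 (1978) 241--248.
\bibitem{GW} L. Glass, A.T. Winfree, Discontinuities in phase-resetting experiments, Am. J. Physiol. 246 (1984) R251--R258.
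\bibitem{LKO} P. Langfield, B. Krauskopf, H.M. Osinga, A continuation approach to computing phase resetting curves, arXiv:2003.06937.
\bibitem{LBKO} K.H. Lee, N.G.R. Broderick, B. Krauskopf, H.M. Osinga, Phase response to arbitrary perturbations: geometric insights and resetting surfaces, Discrete Contin. Dyn. Syst. B (2025).
\bibitem{WY} Q. Wang, L.-S. Young, Strange attractors in periodically-kicked limit cycles and Hopf bifurcations, Commun. Math. Phys. 240 (2003) 509--529.
\bibitem{OS} W. Ott, M. Stenlund, From limit cycles to strange attractors, arXiv:1004.0019.
\bibitem{LWCY} K.K. Lin, K.C.A. Wedgwood, S. Coombes, L.-S. Young, Limitations of perturbative techniques in the analysis of rhythms and oscillations, arXiv:1111.6353.
\bibitem{GOP} E. Grines, G. Osipov, A. Pikovsky, Describing dynamics of driven multistable oscillators with phase transfer curves, arXiv:1811.00968.
\bibitem{SSTC} L.P. Shilnikov, A.L. Shilnikov, D.V. Turaev, L.O. Chua, \emph{Methods of Qualitative Theory in Nonlinear Dynamics, Part I}, World Scientific, 1998.
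\bibitem{HPS} M.W. Hirsch, C.C. Pugh, M. Shub, \emph{Invariant Manifolds}, Lecture Notes in Mathematics 583, Springer, 1977.
\end{thebibliography}

\end{document}
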